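\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathscr A}
\newcommand{\e}{\epsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Wave equations with dry friction]
{Finite-time stabilization for the wave equation with dry friction holds for strings and fails in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

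\begin{document}

\begin{abstract}
We decide whether dry friction brings the solutions of the wave equation to rest in finite time. On an interval, a solution of finite energy stops if and only if its initial slope and velocity are bounded, and the stopping time is at most twice the oscillation of the initial Riemann invariants. In every bounded domain of dimension two or higher, there are smooth compactly supported data for which the motion never stops. The proofs combine monotone operators and history variables with local energy estimates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Literature Overview}
Dry, or Coulomb, friction opposes motion with a force of fixed magnitude, and holds a body at rest as long as the other forces stay below that magnitude. A harmonic oscillator with dry friction stops after finitely many swings. It is an old question whether a vibrating string or membrane does the same.

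The wave equation with dry friction is well posed by the theory of maximal monotone operators \cite{Brezis}, and Haraux \cite{H79} showed that its solutions converge to equilibria. Cabannes \cite{Cab78,Cab81} and Bamberger and Cabannes \cite{BC} computed the motion of a string for particular initial data and found that it stops in finite time. Finite systems of oscillators were studied in \cite{DM,AAC}. Baji, Cabot and D\'iaz \cite{BCD} gave sufficient conditions for finite-time stabilization of damped wave equations, together with dichotomies between finite-time and exponential convergence in the presence of viscous damping. They record the case of arbitrary data for the string with pure dry friction as open. Friction acting only at an endpoint was treated in \cite{CMM}. For the related questions on power-type damping, see \cite{H15,HT}.

The difficulty is that the limiting equilibrium may be \emph{critical}: on some set, its elastic force may equal the friction threshold. There, motion in one direction meets no net resistance, and arbitrarily small waves travel without loss. To our knowledge, neither a general stopping theorem for the string nor a smooth solution that moves forever, in any dimension, has been available. This paper has two goals:
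\begin{itemize}
\item Prove that every motion of the string with bounded initial slope and velocity stops, with an explicit bound on the stopping time.
\item Show that the corresponding statement is false in every dimension $N\ge2$, even for smooth data.
\end{itemize}

\subsection{The model}
Let $\Omega\subset\R^N$ be a bounded open set. We consider
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u+\sigma=0,\quad \sigma\in\Sign(u_t), &\text{in }(0,\infty)\times\Omega,\\
u=0&\text{on }(0,\infty)\times\partial\Omega,\\
u(0)=u_0,\quad u_t(0)=u_1&\text{in }\Omega,
\end{cases}
\end{equation}
where $\Sign(s)=\{s/|s|\}$ for $s\ne0$ and $\Sign(0)=[-1,1]$. Any constant friction threshold reduces to this one by rescaling $u$. The equilibria are the functions $\psi\in H^1_0(\Omega)$ with $|\Delta\psi|\le1$ a.e.

\subsection{Notation}
We write $\norm{\cdot}_p$ for the $L^p$ norm, $s_+=\max\{s,0\}$, and $|E|$ for Lebesgue measure. The phase space is $\cH=H^1_0(\Omega)\times L^2(\Omega)$, with
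\[
\norm{(u,v)}_\cH^2=\norm{\nabla u}_2^2+\norm{v}_2^2 .
\]
We put $U=(u,u_t)$ and $U_0=(u_0,u_1)$. When $\Omega=(0,L)$, the \emph{Riemann invariants} are
\[
a=u_x+u_t,\qquad b=u_x-u_t .
\]
Their initial values are $a_0$ and $b_0$, and we set
\begin{equation}\label{osc}
\alpha=\essinf_{(0,L)}\min\{a_0,b_0\},\qquad
\beta=\esssup_{(0,L)}\max\{a_0,b_0\},\qquad \omega=\beta-\alpha .
\end{equation}

\subsection{Main Results}
Our argument has a formal resemblance to the work of Guo, Rammaha, Sakuntasathien, Titi and Toundykov \cite{GRSTT} on viscoelastic waves. They adjoin the past of the solution as a new unknown governed by a transport equation, following Dafermos \cite{Daf}, and then exploit the accretivity of the resulting first-order system. Problem \eqref{P} has no memory term, but a similar device is effective. On the string we adjoin two transported variables that record how long the Riemann invariants at one point have stayed below a given level. They produce a descending barrier, which accretivity in $L^1$ prevents the solution from crossing. In higher dimensions, accretivity in $\cH$ bounds the second derivatives. We then recover the high frequencies of the gradient from the recent history of the velocity, and use this to confine small motions.

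The bounds on Riemann invariants in one dimension go back to Haraux \cite{H09}. Our comparison argument is of the Kruzhkov type used for two-velocity systems, as in \cite{Nat}. The confinement proof follows the local energy method for free boundaries \cite{ADS} and uses De Giorgi's iteration.

We work with the following class of solutions.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{P} is a function $u$ with $U\in C([0,\infty);\cH)$ and $U(0)=U_0$, for which there is a measurable $\sigma$ such that $\sigma\in\Sign(u_t)$ a.e.\ and $u_{tt}-\Delta u+\sigma=0$ in distributions. Its \emph{stopping time} is
\[
T_*=\inf\{T\ge0:\ u_t(t)=0\text{ for all }t\ge T\}\in[0,\infty].
\]
\end{definition}

Each $U_0\in\cH$ has exactly one weak solution (Proposition \ref{wp}). The first theorem settles the problem for the string.

\begin{theorem}[{\bf Finite stopping time for the string}]\label{thm1}
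Let $\Omega=(0,L)$ and $U_0\in\cH$. Then
\begin{equation}\label{main}
\tfrac12(\omega-L)\le T_*\le2\omega .
\end{equation}
In particular, $T_*<\infty$ if and only if $u_0'$ and $u_1$ belong to $L^\infty(0,L)$. This holds for all data in $(H^2\cap H^1_0)\times H^1_0$.
\end{theorem}

For the remaining data, the tails of $a_0$ and $b_0$ determine the rate of convergence.

\begin{corollary}[{\bf Rate of convergence}]\label{cor}
Let $\Omega=(0,L)$ and $U_0\in\cH$. For $M\ge0$ put
\[
R(M)^2=\int_0^L\Big((|a_0|-M)_+^2+(|b_0|-M)_+^2\Big)\,dx .
\]
Then there is an equilibrium $\psi$ such that
\[
\tfrac1{\sqrt2}\,R(t+L)\le\norm{U(t)-(\psi,0)}_\cH\le\sqrt2\,R(t/4)\qquad\text{for all }t\ge0 .
\]
\end{corollary}

The second theorem shows that no smoothness of the data or of the domain gives a stopping theorem in higher dimensions.

\begin{theorem}[{\bf Perpetual motion in higher dimensions}]\label{thm2}
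Let $N\ge2$ and let $\Omega\subset\R^N$ be any nonempty bounded open set. There is an equilibrium $u_0\in C_c^\infty(\Omega)$ with the following property. For every integer $l\ge 0$ and every $\delta>0$ there is $u_1\in C_c^\infty(\Omega)$ such that $\norm{u_1}_{C^l}<\delta$ and $T_*=\infty$.
\end{theorem}

\begin{remark}
The constant $2$ in \eqref{main} cannot be replaced by a number less than $1$. Let $\psi=x(L-x)/2$, $u_0=(1+\e)\psi$ and $u_1=0$, with $0<\e<1$. For $0<t<L$, the function $u-\psi$ is the free wave with data $(\e\psi,0)$, whose velocity is negative in $(0,L)$. At time $L$ the string reaches the equilibrium $(1-\e)\psi$ with zero velocity. Thus $T_*=L$, while $\omega=(1+\e)L$. We do not determine the best constant. We also make no claim about generic data when $N\ge2$.
\end{remark}

\section{Weak and strong solutions}

\subsection{Operator Theoretic Formulation}
Define the multivalued operator
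\[
\sA(u,v)=\{(-v,-\Delta u+\sigma):\ \sigma\in L^2(\Omega),\ \sigma\in\Sign(v)\text{ a.e.}\}
\]
on $D(\sA)=\{(u,v)\in H^1_0(\Omega)\times H^1_0(\Omega):\Delta u\in L^2(\Omega)\}$. Problem \eqref{P} becomes $U_t+\sA U\ni0$. The next result is classical, and we include its short proof.

\begin{proposition}\label{wp}
Every $U_0\in\cH$ has a unique weak solution, and two weak solutions satisfy
\begin{equation}\label{contr}
\|U(t)-\hat U(t)\|_\cH\le\|U_0-\hat U_0\|_\cH .
\end{equation}
If $U_0\in D(\sA)$, then the solution is \emph{strong}: $U$ is Lipschitz with values in $\cH$ and $U(t)\in D(\sA)$. In that case, for every measurable $\sigma_0\in\Sign(u_1)$ and a.e.\ $t$,
\begin{equation}\label{second}
\norm{\nabla u_t(t)}_2^2+\norm{u_{tt}(t)}_2^2\le\norm{\nabla u_1}_2^2+\norm{\Delta u_0-\sigma_0}_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{$\sA$ is $m$-accretive.} The inner product of the difference of two values of $\sA$ with the difference of their arguments is $\int_\Omega(\sigma-\hat\sigma)(v-\hat v)\,dx\ge0$. Given $(f,g)\in\cH$, let $v$ minimize
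\[
\tfrac12\norm{v}_2^2+\tfrac12\norm{\nabla v}_2^2+\norm{v}_1+\int_\Omega(\nabla f\cdot\nabla v-gv)\,dx
\]
over $H^1_0(\Omega)$. Then $v-\Delta(v+f)+\sigma=g$ for some $\sigma\in\Sign(v)$. Hence $(v+f,v)\in D(\sA)$ and $(f,g)\in(I+\sA)(v+f,v)$.

\textbf{Step 2}: \emph{Solutions.} By the Kato--K\=omura theorem \cite[Theorem 3.1]{Brezis}, each $U_0\in D(\sA)$ generates a Lipschitz solution, and $\norm{U_t}_\cH$ is bounded by the norm of any element of $\sA U_0$. This is \eqref{second}.

The difference of two weak solutions solves the linear wave equation with the bounded force $\hat\sigma-\sigma$. The linear energy identity and the monotonicity of $\Sign$ give \eqref{contr}, and hence uniqueness. Finally, approximate $U_0\in\cH$ by data in $D(\sA)$. The solutions converge in $C([0,\infty);\cH)$, and a subsequence of the forces converges weakly$^*$ in $L^\infty$. The conditions $|\sigma|\le1$ and $\sigma u_t=|u_t|$ pass to the limit.
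\end{proof}

\subsection{Local Energy Identity}
Let $w$ have the regularity of a strong solution and satisfy $w_{tt}-\Delta w=F$. Put $e=\frac12(w_t^2+|\nabla w|^2)$. For any Lipschitz function $\eta(t,x)$, multiplication by $\eta w_t$ gives
\begin{equation}\label{local}
\frac{d}{dt}\int_\Omega\eta e\,dx=\int_\Omega\big(\eta_te-w_t\nabla w\cdot\nabla\eta+\eta Fw_t\big)\,dx .
\end{equation}

\section{The string}

In this section $\Omega=(0,L)$. We extend $u$ and $\sigma$ as odd $2L$-periodic functions of $x$. Then $b(t,x)=a(t,-x)$, and on the whole line
\begin{equation}\label{RI}
a_t-a_x=-\sigma,\qquad b_t+b_x=\sigma,\qquad\sigma\in\Sign(a-b).
\end{equation}
The bounds $\alpha\le a_0,b_0\le\beta$ hold on all of $\R$.

For a strong solution, $a$ and $b$ are continuous and locally in $H^1$ as functions of $(t,x)$. Since $|\sigma|\le1$, for $t,t'\ge0$ we have
\begin{equation}\label{char}
\begin{aligned}
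|a(t,x)-a(t',x')|&\le|x-x'|&&\text{if }t+x=t'+x',\\
|b(t,x)-b(t',x')|&\le|x-x'|&&\text{if }t-x=t'-x'.
\end{aligned}
\end{equation}

\subsection{A Comparison Principle}
The point of the next proposition is that the barrier may descend wherever at least one Riemann invariant is already known to lie below it.

\begin{proposition}\label{comp}
Let $u$ be a strong solution and let $W$ be Lipschitz on $[0,\infty)\times\R$. Assume:
\begin{itemize}
\item[(i)] $W(0,\cdot)\ge\max\{a_0,b_0\}$;
\item[(ii)] $W_t+W_x\ge-1$ and $W_t-W_x\ge-1$ a.e.;
\item[(iii)] $W_t\ge0$ a.e.\ on the set $\{a>W\}\cap\{b>W\}$.
\end{itemize}
Then $\max\{a,b\}\le W$ everywhere.
\end{proposition}

\begin{proof}
Put $P=(a-W)_+$ and $Q=(b-W)_+$, and let
\[
Z=(P_t-P_x)+(Q_t+Q_x).
\]
We compute $Z$ a.e.\ from \eqref{RI}.
\begin{itemize}
\item Where $P=Q=0$, we have $Z=0$.
\item Where $P>0=Q$, we have $a>b$, so $\sigma=1$ and $Z=-1-(W_t-W_x)\le0$.
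\item Where $Q>0=P$, we have $\sigma=-1$ and $Z=-1-(W_t+W_x)\le0$.
\item Where $P>0$ and $Q>0$, the friction terms cancel and $Z=-2W_t\le0$.
\end{itemize}
Thus $Z\le0$. For $r>0$ and a.e.\ $t\in(0,r)$ it follows that
\[
\frac{d}{dt}\int_{-r+t}^{r-t}(P+Q)\,dx\le-2Q(t,r-t)-2P(t,-r+t)\le0 .
\]
The integral vanishes at $t=0$ by (i), and $r$ is arbitrary. Hence $P=Q=0$.
\end{proof}

Taking $W=\beta$, and then applying the same argument to $-u$, we obtain
\begin{equation}\label{bounds}
\alpha\le a,b\le\beta .
\end{equation}

\subsection{History Variables}
Fix a point $x_0$ and a level $k\in[\alpha,\beta]$. Define
\[
E_a=\{s\ge\beta-k:\ a(s,x_0)\le k\},\qquad E_b=\{s\ge\beta-k:\ b(s,x_0)\le k\},
\]
and, for $s\in\R$,
\[
\theta_a(s)=|E_a\cap(-\infty,s]|,\qquad\theta_b(s)=|E_b\cap(-\infty,s]| .
\]
Our history variables are
\[
\Theta_a(t,x)=\theta_a(t+x-x_0),\qquad\Theta_b(t,x)=\theta_b(t-x+x_0).
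\]
They satisfy $(\partial_t-\partial_x)\Theta_a=0$ and $(\partial_t+\partial_x)\Theta_b=0$, so they carry the record kept at $x_0$ along the characteristics of $a$ and $b$.

\begin{proposition}\label{hist}
For a strong solution and every $T\ge0$,
\[
\max\{a(T,x_0),b(T,x_0)\}\le\max\Big\{k,\ \beta-\tfrac12\theta_a(T)-\tfrac12\theta_b(T)\Big\}.
\]
\end{proposition}

\begin{proof}
We apply Proposition \ref{comp} to $W=\max\{W^1,W^2\}$, where
\[
W^1=k+|x-x_0|,\qquad W^2=\beta-\tfrac12\Theta_a-\tfrac12\Theta_b .
\]
At $t=0$, if $|x-x_0|\le\beta-k$ then both history variables vanish and $W^2=\beta$. Otherwise $W^1\ge\beta$. This proves (i).

Almost everywhere, the gradient of $W$ agrees with that of $W^1$ or that of $W^2$. We have $W^1_t=0$ and $|W^1_x|=1$, while
\[
W^2_t+W^2_x=-\mathbf 1_{E_a}(t+x-x_0),\qquad W^2_t-W^2_x=-\mathbf 1_{E_b}(t-x+x_0).
\]
This proves (ii).

If $t+x-x_0\in E_a$, then \eqref{char} gives
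\[
a(t,x)\le a(t+x-x_0,x_0)+|x-x_0|\le W^1(t,x).
\]
In the same way, $t-x+x_0\in E_b$ implies $b(t,x)\le W^1(t,x)$. So both indicator functions vanish on $\{a>W\}\cap\{b>W\}$, and $W_t=0$ a.e.\ on this set. This proves (iii). The conclusion follows by evaluating $W$ at $(T,x_0)$.
\end{proof}

\subsection{Completion of the Proofs for the String}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1}: \emph{Upper bound for strong solutions.}
Suppose that $u_t(T,x_0)\ne0$. Choose $k$ strictly between $a(T,x_0)$ and $b(T,x_0)$. By \eqref{bounds}, $\alpha<k<\beta$, and Proposition \ref{hist} gives
\begin{equation}\label{up}
\theta_a(T)+\theta_b(T)<2(\beta-k).
\end{equation}
Now apply the same proposition to $-u$ at the level $-k$. With
\[
\tilde\theta_a(T)=|\{s\in[k-\alpha,T]:\ a(s,x_0)\ge k\}|
\]
and $\tilde\theta_b$ defined likewise, we obtain
\begin{equation}\label{down}
\tilde\theta_a(T)+\tilde\theta_b(T)<2(k-\alpha).
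\end{equation}
Every time $s\in[\omega,T]$ is counted by $\theta_a$ or by $\tilde\theta_a$, and also by $\theta_b$ or by $\tilde\theta_b$. Adding \eqref{up} and \eqref{down} yields $2(T-\omega)<2\omega$, that is, $T<2\omega$. Hence $u_t(t)=0$ for all $t\ge2\omega$.

\textbf{Step 2}: \emph{Upper bound for weak solutions.}
Assume $\omega<\infty$. Mollify the odd periodic extensions of $u_0$ and $u_1$ with an even nonnegative kernel. The new data belong to $D(\sA)$, converge to $U_0$ in $\cH$, and have Riemann invariants with values in $[\alpha,\beta]$. Step 1 and \eqref{contr} give $T_*\le2\omega$.

\textbf{Step 3}: \emph{Lower bound.}
By \eqref{char} and approximation, every weak solution satisfies
\begin{equation}\label{transport}
|a(t,x)-a_0(x+t)|\le t\quad\text{for all }t\ge0\text{ and a.e. }x\in\R .
\end{equation}
If $T_*<\infty$, then $\psi=u(T_*)$ is an equilibrium and $a(T_*,\cdot)=\psi'$. The function $\psi'$ is even, $2L$-periodic and $1$-Lipschitz, so its oscillation is at most $L$. The oscillation of $a_0$ on $\R$ is $\omega$. Therefore \eqref{transport} gives $\omega\le L+2T_*$.
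\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The map $U\mapsto a$ identifies $\cH$ with the mean-zero functions in $L^2(-L,L)$, and $\norm{U}_\cH^2=\frac12\int_{-L}^La^2\,dx$. Truncate $a_0$ at $\pm M$ and subtract the mean of the result. This gives data $\hat U_0$ whose Riemann invariants have oscillation at most $2M$, and
\[
\|U_0-\hat U_0\|_\cH\le R(M)/\sqrt2 .
\]
By Theorem \ref{thm1}, $\hat U$ is a constant equilibrium state for $t\ge4M$. Hence \eqref{contr} gives $\norm{U(t)-U(t')}_\cH\le\sqrt2\,R(M)$ for $t,t'\ge4M$. Since $R(M)\to0$ and the set of equilibria is closed, $U(t)$ converges to $(\psi,0)$ for some equilibrium $\psi$, and the upper bound follows.

For the lower bound, note that $|\psi'|\le L$. By \eqref{transport},
\[
|a(t,x)-\psi'(x)|\ge(|a_0(x+t)|-t-L)_+ .
\]
It remains to square and integrate over one period.
\end{proof}

\section{Higher dimensions}

We now prove Theorem \ref{thm2}. The equilibrium $u_0$ will be critical on a sequence of thin winding channels whose lengths tend to infinity. We show that a small impulse at one end of a channel keeps the body moving for a time comparable to the length of the channel. We then show that a sufficiently small impulse never disturbs the other channels, so that all these motions can be superposed.

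\subsection{An Equilibrium with Long Critical Channels}
After a translation, $\Omega$ contains the closure of a ball $B=\{|x|<r_0\}$. We work in $B$ until the last step.

Write $x=(x',x_N)$ and $p=(r,x_N)$, where $r=|x'|$. A function is \emph{axisymmetric} if it depends only on $p$. We identify subsets of the half-plane $\{r>0\}$ with the subsets of $\R^N$ that they generate. For axisymmetric functions,
\begin{equation}\label{axi}
\Delta=\Delta_p+\frac{N-2}{r}\,\partial_r ,
\end{equation}
where $\Delta_p$ is the planar Laplacian. By uniqueness, axisymmetric data generate axisymmetric solutions in $B$.

Let $D$ be an open disc in the half-plane with center $p_*=(r_0/4,0)$ and radius at most $r_0/8$. Choose pairwise disjoint closed discs $D_n\subset D\setminus\{p_*\}$, $n\ge1$, that shrink to $p_*$. Inside the disc concentric with $D_n$ and of half its radius, draw a simple smooth arc of length $2n+2$, for example a piece of a spiral.

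Let $K_n$ be a closed strip around this arc, contained in the same smaller disc and given in normal coordinates by $0\le s\le2n+2$ and $|\nu|\le\nu_n$. Here $s$ is the arclength and $\nu$ is the signed distance to the arc, which we extend slightly beyond its endpoints. We take $\nu_n$ so small that these coordinates are smooth and $|\nabla s|\le2$ in a neighborhood of $K_n$. The set
\[
K=\{p_*\}\cup\bigcup_{n\ge1}K_n
\]
is compact.

Every closed set is the zero set of a nonnegative smooth function. So there is $z_0\in C_c^\infty(D)$ with $0\le z_0\le1$ and $\{z_0=1\}=K$. Let $\Phi$ be the fundamental solution of the Laplacian in $\R^N$, and let $\chi_0\in C_c^\infty(B)$ be radial and equal to $1$ for $|x|\le r_0/2$. Define
\[
u_0=\chi_0\,(\Phi*z_0),\qquad z=\Delta u_0 .
\]
The difference $z-z_0$ is supported in $\{|x|\ge r_0/2\}$, where $z_0=0$, and it is bounded by $C(N,r_0,\chi_0)\norm{z_0}_1$. Taking $D$ small, we obtain
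\begin{equation}\label{z}
-\tfrac12\le z\le1,\qquad\{z=1\}=K .
\end{equation}
Thus $u_0\in C_c^\infty(B)$ is an axisymmetric equilibrium.

For each $n$, fix a nonzero function $\phi_n\ge0$ that is smooth and compactly supported in the part $\{0<s<1\}$ of the interior of $K_n$. For $0<\e\le1$, let $u^{n,\e}$ be the strong solution in $B$ with data $(u_0,\e\phi_n)$. The difference $w=u^{n,\e}-u_0$ satisfies
\begin{equation}\label{weq}
w_{tt}-\Delta w=F:=z-\sigma,\qquad|F|\le2,\qquad Fw_t=zw_t-|w_t|\le0 .
\end{equation}
Identity \eqref{local} with $\eta=1$ gives
\begin{equation}\label{E0}
\tfrac12\norm{w_t(t)}_2^2+\tfrac12\norm{\nabla w(t)}_2^2+\int_0^t\!\!\int_B(|w_t|-zw_t)\,dx\,d\tau=\tfrac12\e^2\norm{\phi_n}_2^2 .
\end{equation}
Since $z=1$ wherever $\phi_n>0$, we may take $\sigma_0=z$ in \eqref{second}. Hence
\begin{equation}\label{E1}
\norm{\nabla w_t(t)}_2^2+\norm{w_{tt}(t)}_2^2\le\e^2\norm{\nabla\phi_n}_2^2 .
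\end{equation}
By \eqref{weq}, \eqref{E1} and elliptic regularity,
\begin{equation}\label{H2}
\norm{w(t)}_{H^2(B)}+\norm{w_t(t)}_{H^1(B)}\le C_n ,
\end{equation}
where $C_n$ is independent of $t$ and $\e$.

\subsection{Long-Lasting Motion}

\begin{proposition}\label{long}
For each $n$, the stopping time of $u^{n,\e}$ exceeds $n$ for all sufficiently small $\e>0$.
\end{proposition}

\begin{proof}
Suppose that the stopping time is at most $n$ along a sequence $\e\to0$, and put $y^\e=(u^{n,\e}-u_0)/\e$. By \eqref{E0} and \eqref{E1}, these functions are bounded in
\[
W^{1,\infty}(0,n;H^1_0(B))\cap W^{2,\infty}(0,n;L^2(B)).
\]
By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C^1([0,n];L^2(B))$ to an axisymmetric function $y$. It satisfies $y(0)=0$, $y_t(0)=\phi_n$ and $y(n)\in H^1_0(B)$.

\textbf{Step 1}: \emph{The whole channel is displaced.}
Dividing \eqref{E0} by $\e$ gives
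\[
\int_0^n\!\!\int_B(|y_t^\e|-zy^\e_t)\,dx\,dt\le\tfrac12\e\norm{\phi_n}_2^2 .
\]
Hence $|y_t|=zy_t$. In view of \eqref{z},
\begin{equation}\label{sign}
y_t\ge0\ \text{ in }B,\qquad y_t=0\ \text{ in }B\setminus K .
\end{equation}
Thus $y(n)\ge0$. Since $y_t(0)=\phi_n$ and $y_t$ is continuous in $L^2$, the function $y(n)$ is not identically zero in $K_n$.

By assumption $u^{n,\e}(n)$ is an equilibrium, so $\Delta u^{n,\e}(n)\le1=z$ in $K_n$. Therefore $\Delta y(n)\le0$ in the interior of $K_n$. This interior is connected if $N\ge3$, and it consists of two mirror-image components if $N=2$. The strong maximum principle for nonnegative superharmonic functions yields
\begin{equation}\label{pos}
y(n)>0\quad\text{a.e. in }K_n .
\end{equation}

\textbf{Step 2}: \emph{The far end has not been reached.}
Choose a smooth axisymmetric function $d$, supported in $D_n$, that equals $(s-1)/2$ near $K_n$. Then $|\nabla d|\le1$ in some open neighborhood $O$ of $K$, and $d\le0$ on $\supp\phi_n$. The weight $\eta=(d-t)_+$ satisfies $\eta_t\le0$ everywhere and $\eta_t+|\nabla\eta|\le0$ a.e.\ in $O$.

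Apply \eqref{local} to $y^\e$. The initial weighted energy is zero, and the force term is nonpositive by \eqref{weq}. For $0\le t\le n$ we obtain
\[
\frac12\int_B(d-t)_+|y^\e_t(t)|^2\,dx\le\norm{\nabla d}_\infty\int_0^n\!\!\int_{B\setminus O}|y^\e_t|\,|\nabla y^\e|\,dx\,d\tau .
\]
The right side tends to zero, because $\nabla y^\e$ is bounded in $L^2$ and $y^\e_t\to0$ in $C([0,n];L^2(B\setminus O))$ by \eqref{sign}. Hence $y_t=0$ on $\{d>n\}$ for $0\le t\le n$, and so $y(n)=0$ there. This set contains the part $\{s>2n+1\}$ of $K_n$, which contradicts \eqref{pos}.
\end{proof}

\subsection{Confinement}
We next show that a small motion does not enter a region where the equilibrium is strictly below the friction threshold. The estimate must hold for all time and must give exact vanishing. The bound \eqref{H2} just fails to control $\nabla w$ in $L^\infty$, and we gain the missing amount from dispersion.

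\begin{proposition}\label{dead}
Fix $n$. Let $G_\rho$ and $G_{2\rho}$ be concentric planar discs of radii $\rho$ and $2\rho$, with $\overline{G_{2\rho}}\subset D_n\setminus K_n$. For all sufficiently small $\e>0$,
\[
u^{n,\e}=u_0\quad\text{in }[0,\infty)\times G_\rho .
\]
\end{proposition}

\begin{proof}
Let $w=u^{n,\e}-u_0$. In this proof, norms and integrals are taken in the planar variable $p$. On $G_{2\rho}$ they are comparable to those in $\R^N$.

By \eqref{z}, there is $\delta>0$ such that $|z|\le1-\delta$ on $G_{2\rho}$. Hence $Fw_t\le-\delta|w_t|$ there. The initial data of $w$ vanish on $G_{2\rho}$, so we may extend $w$ and $F$ by zero to $t<0$ on this disc.

Let $G^j$ be the concentric disc of radius $\rho(1+2^{-j})$, and put
\[
I_j=\int_0^\infty\!\!\int_{G^j}|w_t|\,dp\,dt .
\]
By \eqref{E0}, $I_j\le I_0\le C\e^2$, and we may assume $I_0\le1$. We write $X\lesssim Y$ if $X\le C^{j+1}Y$, with $C$ independent of $j$, $\e$, $t$ and the frequency parameters below. Our aim is to prove
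\begin{equation}\label{iter}
I_{j+1}\lesssim I_j^{1+1/72}.
\end{equation}
This is clear if $I_j=0$, so we assume $I_j>0$.

\textbf{Step 1}: \emph{Localization.}
Choose cutoffs $\eta,\zeta\in C_c^\infty(G^j)$ with values in $[0,1]$, such that $\eta=1$ on $G^{j+1}$ and $\zeta=1$ near $\supp\eta$. We may arrange that their derivatives up to order three are $\lesssim1$. Let $q=\zeta w$, extended by zero to $\R^2$. Identity \eqref{local} with the weight $\eta$ gives
\begin{equation}\label{flux}
I_{j+1}\lesssim\int_0^\infty\!\!\int_{\R^2}|q_t|\,|\nabla q|\,dp\,dt .
\end{equation}
By \eqref{axi}, $q_{tt}-\Delta_pq=F_1+F_2$ on $\R\times\R^2$, where
\[
F_1=\zeta F,\qquad F_2=\zeta\,\frac{N-2}{r}\,w_r-2\nabla\zeta\cdot\nabla w-w\Delta_p\zeta .
\]
From \eqref{weq} and \eqref{H2}, uniformly in time,
\begin{equation}\label{qb}
\norm{F_1}_\infty+\norm{F_2}_{H^1}+\norm{q}_{H^2}+\norm{q_t}_{H^1}\lesssim1 .
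\end{equation}
Put $m(t)=\norm{q_t(t)}_1$. Then
\begin{equation}\label{m}
\int_\R m\,dt\le I_j,\qquad\norm{q(t)}_1\le I_j .
\end{equation}

\textbf{Step 2}: \emph{The gradient in terms of the velocity history.}
Let $P_\lambda$ and $P_{\le\lambda}$ be the Littlewood--Paley projections described in the Appendix, and let $A=\sqrt{-\Delta_p}$. Fix a dyadic $\lambda\ge1$ and put $\tau=\lambda^{-2/3}$. Choose a nonnegative $\mu\in C_c^\infty((1,2))$ of integral one, and set
\[
\mu_\tau(s)=\tau^{-1}\mu(s/\tau),\qquad m_\lambda(t)=\int\mu_\tau(s)\,m(t-s)\,ds .
\]
For every $s>0$, Duhamel's formula reads
\begin{align*}
Aq(t)={}&\cos(sA)Aq(t-s)+\sin(sA)q_t(t-s)\\
&+\int_0^s\sin(s'A)(F_1+F_2)(t-s')\,ds'.
\end{align*}
We average this against $\mu_\tau$. In the first term we integrate by parts in $s$, using $\cos(sA)A=\partial_s\sin(sA)$. Then we apply $\nabla A^{-1}P_\lambda$. With $S_s=\nabla A^{-1}P_\lambda\sin(sA)$, the result is
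\begin{equation}\label{rep}
\begin{aligned}
\nabla P_\lambda q(t)={}&2\int\mu_\tau(s)S_sq_t(t-s)\,ds-\int\mu_\tau'(s)S_sq(t-s)\,ds\\
&+\int\mu_\tau(s)\int_0^sS_{s'}(F_1+F_2)(t-s')\,ds'\,ds .
\end{aligned}
\end{equation}
We bound the terms in $L^\infty$ by Proposition \ref{kernel} and \eqref{qb}, noting that $\lambda\tau=\lambda^{1/3}\ge1$.
\begin{itemize}
\item The first term is $\lesssim\lambda^2(\lambda\tau)^{-1/2}m_\lambda=\lambda^{11/6}m_\lambda$.
\item The second term is $\lesssim\tau^{-1}\lambda^{-1}=\lambda^{-1/3}$.
\item The contribution of $F_1$ is $\lesssim\tau(\lambda\tau)=\lambda^{-1/3}$.
\item The contribution of $F_2$ is $\lesssim\tau\le\lambda^{-1/3}$.
\end{itemize}
Consequently,
\begin{equation}\label{sup}
\norm{\nabla P_\lambda q(t)}_\infty\lesssim\lambda^{11/6}m_\lambda(t)+\lambda^{-1/3}.
\end{equation}

\textbf{Step 3}: \emph{Estimate of the flux.}
Let $J_\lambda(t)=\int_{\R^2}|q_t|\,|\nabla P_\lambda q|\,dp$. By \eqref{sup},
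\[
J_\lambda\lesssim\lambda^{11/6}m\,m_\lambda+\lambda^{-1/3}m .
\]
On the other hand, Nash's inequality $\norm{f}_2^2\le C\norm{f}_1\norm{\nabla f}_2$ in $\R^2$, together with \eqref{qb}, gives
\[
J_\lambda\le\norm{q_t}_2\norm{\nabla P_\lambda q}_2\lesssim\lambda^{-1}m^{1/2}.
\]
For nonnegative numbers, $\min\{X+Y,Z\}\le Y+X^{1/3}Z^{2/3}$. Therefore
\[
J_\lambda\lesssim\lambda^{-1/3}m+\lambda^{-1/18}m^{2/3}m_\lambda^{1/3}.
\]
Since $\int m_\lambda\,dt=\int m\,dt$, H\"older's inequality and \eqref{m} yield
\begin{equation}\label{high}
\int_0^\infty J_\lambda\,dt\lesssim\lambda^{-1/18}I_j .
\end{equation}
For the low frequencies, Bernstein's inequality and \eqref{m} give
\[
\norm{\nabla P_{\le\Lambda}q(t)}_\infty\le C\Lambda^3I_j .
\]
Choose a dyadic $\Lambda\ge1$ with $\Lambda\le I_j^{-1/4}<2\Lambda$. Summing \eqref{high} over dyadic $\lambda>\Lambda$ and returning to \eqref{flux}, we find
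\[
I_{j+1}\lesssim\Lambda^3I_j^2+\Lambda^{-1/18}I_j\lesssim I_j^{1+1/72}.
\]
This is \eqref{iter}.

\textbf{Step 4}: \emph{Iteration.}
We have shown that $I_{j+1}\le C^{j+1}I_j^{1+\kappa}$ with $\kappa=1/72$ and some $C>1$ independent of $\e$. If $I_0\le C^{-1/\kappa-1/\kappa^2}$, which holds for small $\e$, then induction gives $I_j\le C^{-j/\kappa}I_0$. Thus $I_j\to0$. Hence $w_t=0$, and so $w=0$, in $[0,\infty)\times G_\rho$.
\end{proof}

\subsection{Completion of the Proof for Higher Dimensions}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Gamma_n$ be the circle concentric with $D_n$ whose radius is three quarters of that of $D_n$. It surrounds $K_n$, and it can be covered by finitely many discs $G_\rho$ as in Proposition \ref{dead}. So, for small $\e$, the function $w=u^{n,\e}-u_0$ vanishes in a fixed neighborhood of $\Gamma_n$ for all time.

Outside $\Gamma_n$, replace $u^{n,\e}$ by $u_0$ and its friction force by $z$. The result is a weak solution with the same data. By uniqueness, $w$ is supported inside $\Gamma_n$ for all $t\ge0$.

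Given $l$ and $\delta$, choose $\e_n>0$ so small that this confinement and Proposition \ref{long} both hold, and that
\[
\norm{\e_n\phi_n}_{C^{n+l}}<2^{-n}\delta .
\]
Put $w_n=u^{n,\e_n}-u_0$, and define
\[
u_1=\sum_{n\ge1}\e_n\phi_n,\qquad u=u_0+\sum_{n\ge1}w_n .
\]
Then $u_1\in C_c^\infty(B)$ and $\norm{u_1}_{C^l}<\delta$. By \eqref{E0}, the series for $(u,u_t)$ converges in the energy norm, uniformly in time.

Let $\sigma$ be the friction force of $u^{n,\e_n}$ on $D_n$, and let $\sigma=z$ outside all the $D_n$. The $w_n$ have disjoint supports, so $\sigma\in\Sign(u_t)$ and $u_{tt}-\Delta u+\sigma=0$ in $B$. Both $u$ and $\sigma$ vanish near $\partial B$. Extending them by zero, we obtain the weak solution of \eqref{P} in $\Omega$ with data $(u_0,u_1)$.

On $D_n$ this solution coincides with $u^{n,\e_n}$, whose motion takes place in $D_n$ and does not stop by time $n$. Since $n$ is arbitrary, $T_*=\infty$.
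\end{proof}

\section{Appendix}

We collect the linear estimates used in \eqref{sup}. Let $\varphi_0\in C_c^\infty(\R^2)$ be radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le\lambda}$ be the Fourier multiplier $\varphi_0(\xi/\lambda)$, and put $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$.

\begin{proposition}\label{kernel}
For $\lambda\ge1$ and $s\ge0$, the operator $S_s=\nabla A^{-1}P_\lambda\sin(sA)$ on $\R^2$ satisfies
\begin{align}
\norm{S_sf}_\infty&\le C\lambda^2(1+\lambda s)^{-1/2}\norm{f}_1,\label{k1}\\
\norm{S_sf}_\infty&\le C(1+\lambda s)\norm{f}_\infty,\label{k2}\\
\norm{S_sf}_\infty&\le C\lambda^{1-i}\norm{f}_{H^i},\qquad i=1,2.\label{k3}
\end{align}
\end{proposition}

\begin{proof}
The symbol of $S_s$ has the form $\varphi(\xi/\lambda)\sin(s|\xi|)$, where $\varphi$ is smooth, vector valued and supported in a fixed annulus. Estimate \eqref{k3} follows from the Cauchy--Schwarz inequality in $\xi$.

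By scaling, it suffices to prove \eqref{k1} and \eqref{k2} for $\lambda=1$. Let $\mathcal K_s$ be the convolution kernel in that case. The standard dispersive estimate for the wave equation in two dimensions states that
\[
\sup_{p\in\R^2}\Big|\int_{\R^2} e^{ip\cdot\xi\pm is|\xi|}\varphi(\xi)\,d\xi\Big|\le C(1+s)^{-1/2}
\]
for such $\varphi$; see \cite[Chapter 8]{BaChDa}. This gives \eqref{k1}.

By Plancherel's theorem, $\norm{\mathcal K_s}_2\le C$ and $\||p|^2\mathcal K_s\|_2\le C(1+s)^2$. Splitting the integral at $|p|=1+s$ and using the Cauchy--Schwarz inequality, we get
\[
\norm{\mathcal K_s}_1\le C(1+s)\norm{\mathcal K_s}_2+C(1+s)^{-1}\||p|^2\mathcal K_s\|_2\le C(1+s),
\]
which is \eqref{k2}.
\end{proof}

\end{document}
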